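\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[bf,small,center,compact]{titlesec}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\l{\lambda}
\def\a{\alpha}
\def\hpi{\widehat{\pi}}
\def\hPi{\widehat{\Pi}}
\def\hK{\widehat K}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\g{{\mathfrak g}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\sP{{\mathsf P}}
\def\sQ{{\mathsf Q}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}

\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
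\def\Proof{\noindent{\it Proof.}\ }

\begin{document}

\begin{center}
{\bf \large Non-symmetric Cauchy kernels for spherical varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The non-symmetric Cauchy formulas of Lascoux and of Fu and Lascoux
write certain products as sums of distinct Demazure atoms. We prove
that, for any reductive group, such a formula holds for the
normalization of every Borel orbit closure in every spherical cone,
and we determine the atoms which occur. The formula comes from a
filtration of modules. It deforms into an expansion in non-symmetric
Hall--Littlewood polynomials, whose coefficients are Hodge
polynomials of complements of hypersurfaces. As consequences, we
obtain non-symmetric forms of Littlewood's identities, of the
multiplicity-free branching and product rules, and kernels for the
exceptional groups.
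\end{abstract}

\section{Introduction}

Let $\x=\{x_1,\ldots,x_n\}$ and $\y=\{y_1,\ldots,y_n\}$ be two
alphabets. In the formulas of Cauchy and Littlewood,
\begin{equation}\label{classical}
\prod_{i,j}\frac1{1-x_iy_j}=\sum_\l s_\l(\x)s_\l(\y),\qquad
\prod_{i<j}\frac1{1-x_ix_j}=\sum_{\l'\ \mathrm{even}}s_\l(\x),
\end{equation}
no character is repeated. Lascoux \cite{Lascoux}, then Fu and Lascoux
\cite{FL}, found expansions which survive the removal of part of the
factors. In types $A$ and $C$ they read
\begin{eqnarray}
\label{FLA}
\frac1{\prod_{i+j\le n+1}(1-x_iy_j)}
 &=&\sum_{u\in\N^n}\hK_u(\x)\,K_{u\omega}(\y),\\
\label{FLC}
\frac{\prod_{i<j}(1-x_ix_j)}
 {\prod_{i,j}(1-x_iy_j)\prod_{i\le j}(1-x_i/y_j)}
 &=&\sum_{u\in\N^n}\hK_u(\x)\,K^C_{-u}(\y).
\end{eqnarray}
Here $u\omega$ is the reverse of $u$, the $K_u$ are the Demazure
characters, and the $\hK_u$ are the key polynomials of the second
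family, now called \emph{atoms}. A Demazure character is a sum of
distinct atoms. Both right-hand sides are therefore sums of distinct
atoms for a product of two groups.

The identities (\ref{classical}) belong to a general theory. Their
left-hand sides are the characters of the rings of functions on two
\emph{spherical cones}, the generic matrices and the skew-symmetric
ones. The Pieri and Gelfand--Tsetlin rules have the same origin. The
purpose of this paper is to show that every identity of this kind has
non-symmetric versions, one for each orbit of a Borel subgroup.

Let $X$ be a spherical cone for a reductive group $G$, and let $Z$ be
the closure of a Borel orbit in $X$, with normalization
$\widetilde Z$. Write $f_\mu$ for the function of weight $\mu$ on $X$
which is an extremal vector of an irreducible component of $\C[X]$.
For matrices, it is a product of nested minors. We prove
(Th.~\ref{th:atoms}) that
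\begin{equation}\label{main}
\ch\C[\widetilde Z]=\sum\nolimits_\mu\hK_\mu ,
\end{equation}
\emph{the sum being over the weights $\mu$ such that some $f_{N\mu}$
restricts to a non-zero $N$-th power on $Z$}. Moreover, the module
$\C[\widetilde Z]$ has a filtration with one quotient for each term.

We obtain (\ref{main}) together with a deformation of it
(Th.~\ref{th:HL}), in which atoms become non-symmetric
Hall--Littlewood polynomials $E_\mu$. When $Z$ is a linear space, with
coordinates of weights $\beta$, it is
\begin{equation}\label{mainHL}
\prod_\beta\frac{1-te^\beta}{1-e^\beta}=\sum_\mu c_\mu E_\mu ,
\end{equation}
where $c_\mu$ is a Hodge polynomial of the set $\{f_{N\mu}\ne0\}$. In
the simplest cases, $c_\mu$ is the probability that $f_\mu$ does not
vanish at a point of $Z$ over a field with $1/t$ elements.

Up to now, expansions of this kind have been found one family at a
time. Lascoux's formula was extended to other shapes of matrices in
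\cite{Lascoux,AE,AGL}. Ferrers shapes were settled by Feigin,
Khoroshkin and Makedonskyi \cite{FKM,KM}, and skew shapes by Pena
\cite{Pena}. For the staircase there is also the Macdonald kernel of
Mimachi and Noumi \cite{MN}. On the geometric side, van der Kallen
\cite{vdK1} filtered the ring of functions on a Borel subgroup, and
Brion and Polo \cite{BP} recovered this filtration from the wonderful
compactification. The closest general result is due to Brion
\cite{Brion2}. It concerns the orbit closures which he calls
multiplicity-free, and degenerates them to reduced unions of Schubert
varieties. Theorem~\ref{th:atoms} puts no condition on the orbit. The
roots of the $f_{N\mu}$ then give atoms which belong to no component
of $\C[X]$, as one already sees for symmetric matrices of order~$2$.

The proof reads a coefficient as a constant term, using a deformation
of the scalar product of Fu and Lascoux, and then reads the constant
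term as an Euler characteristic of invariants. We evaluate the latter
by the method with which Teleman \cite{Teleman} proved that
quantization commutes with reduction. Sections 8 and 9 contain the
applications. We recover (\ref{FLA}) and (\ref{FLC}). We then give
Littlewood identities for all shifted shapes, a branching rule from
type $B$ to type $D$, and a kernel for each abelian ideal in each
type. We also prove the conjecture of Reiner and Shimozono on products
of Demazure characters in all the spherical cases. It is false in
general \cite{Hodges}.

\section{Divided differences and key polynomials}

Let $G$ be a connected reductive group over $\C$, with maximal torus
$T$ of dimension $r$, weight lattice $\Lambda$, Weyl group $W$ and
simple roots $\a_i$. We denote by $B$ the Borel subgroup whose roots
are the \emph{negative} ones, and by $P_i\supset B$ the minimal
parabolic subgroups. The dominant weight in $W\mu$ is $\mu^+$, and
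$\gamma\le\mu$ means that $\mu-\gamma$ is a sum of positive roots.

On the group ring $\Z[t][\Lambda]$, put
$$
\pi_if=\frac{f-e^{-\a_i}s_if}{1-e^{-\a_i}},\quad
\hpi_i=\pi_i-1,\quad
\Pi_if=\pi_i\bigl((1-te^{-\a_i})f\bigr),\quad
\hPi_i=\Pi_i-1 .
$$
The $\hPi_i$ are the Demazure--Lusztig operators. Like the $\pi_i$ and
the $\hpi_i$, they satisfy the braid relations \cite{Lusztig}. The
image of $\Pi_i$ is invariant under $s_i$, and $\Pi_if=(1+t)f$ if $f$
is invariant.

Set $K_\l=\hK_\l=E_\l=e^\l$ for $\l$ dominant, and
$$
K_{s_i\mu}=\pi_iK_\mu,\quad \hK_{s_i\mu}=\hpi_i\hK_\mu,\quad
E_{s_i\mu}=\hPi_iE_\mu\qquad\text{if }\langle\mu,\a_i^\vee\rangle>0 .
$$
Thus $E_\mu$ specializes to $\hK_\mu$ at $t=0$. The sum of the $E_\mu$
over an orbit is a Hall--Littlewood polynomial. One has
$K_\mu=\sum_{\kappa\preceq\mu}\hK_\kappa$, where $\preceq$ is the
Bruhat order on $W\mu$, with minimum $\mu^+$.

The exponents in $\hPi_ie^\gamma$ lie on the $\a_i$-string between
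$\gamma$ and $s_i\gamma$. If $m=\langle\gamma,\a_i^\vee\rangle>0$, then
$\hPi_ie^\gamma=e^{s_i\gamma}+(1-t)\sum_{0<j<m}e^{\gamma-j\a_i}$.
Hence
\begin{equation}\label{triang}
E_\mu=e^\mu+\text{a combination of }e^\gamma\text{ with }
\gamma^+<\mu^+ ,
\end{equation}
and the $E_\mu$ form a basis over $\Z[t]$. We write $[\mu]F$ for the
coefficient of $E_\mu$ in $F$.

\begin{lemma}\label{le:rec}
If $\langle\mu,\a_i^\vee\rangle<0$, then
$[\mu]\,\Pi_iF=[s_i\mu]F+t\,[\mu]F$.
\end{lemma}

\Proof Let $\langle\kappa,\a_i^\vee\rangle>0$. Then
$\Pi_iE_\kappa=E_\kappa+E_{s_i\kappa}$. This sum is invariant, so
$\Pi_iE_{s_i\kappa}=t(E_\kappa+E_{s_i\kappa})$. If
$\langle\kappa,\a_i^\vee\rangle=0$, write $\kappa=w\kappa^+$ with $w$
of minimal length. Then $s_iw=ws_j>w$ for a simple reflection $s_j$
fixing $\kappa^+$, and the braid relations give
$\Pi_iE_\kappa=(1+t)E_\kappa$. \qed

\section{Scalar product}

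Let $CT$ denote the coefficient of $e^0$, and define
$$
(f,g)=CT(fg\,\Delta),\qquad
\Delta=\prod_{\a>0}\frac{1-e^\a}{1-te^\a}\in\Z[\Lambda][[t]] .
$$
For $t=0$ this is, up to sign, the scalar product used in \cite{FL}
for the types $B,C,D$. The next lemma is proved in the same way as the
orthogonality theorem of that paper.

\begin{lemma}\label{le:CT}
If $\nu$ is antidominant, then $[\nu]F=(F,e^{-\nu})$.
\end{lemma}

\Proof Write $\Delta=(1-e^{\a_i})(1-te^{-\a_i})S$, where $S$ is
invariant under $s_i$. Symmetrizing under $s_i$, we find
$$
2\,(\Pi_if,g)=
CT\bigl(S\,(1-e^{\a_i})(1-e^{-\a_i})\,\Pi_if\;\Pi_ig\bigr).
$$
Therefore $\Pi_i$ and $\hPi_i$ are self-adjoint.

Suppose that $(E_\mu,e^{-\nu})\neq0$, and put $\l=\mu^+$. The exponents
of $\Delta$ are $\ge0$ and those of $E_\mu$ are $\ge w_0\l$. Hence
$w_0\l\le\nu$, that is, $\l\ge w_0\nu$. Moving the operators to the
other side, we also have $(E_\mu,e^{-\nu})=(e^\l,g)$, where the
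exponents of $g$ are $\ge-w_0\nu$. Hence $\l\le w_0\nu$. So
$\nu=w_0\l$, and the scalar product is the coefficient of $e^\nu$ in
$E_\mu$. This is $\delta_{\mu,\nu}$ by (\ref{triang}). \qed

We shall use the following interpretation of constant terms. The
cohomology of a finite-dimensional $B$-module $M$ is computed by the
$T$-invariant part of the Koszul complex of the nilradical, so that
\begin{equation}\label{eulerB}
\sum_n(-1)^n\dim H^n(B,M)=CT\Bigl(\ch M\,\prod_{\a>0}(1-e^\a)\Bigr).
\end{equation}

\section{Spherical cones}

A \emph{spherical cone} is an irreducible affine $G$-variety $X$ such
that the $G$-module $\C[X]$ has no multiplicity, and such that a
central one-parameter subgroup grades $\C[X]$ by $\N$, with only the
constants in degree $0$. The group $B$ has finitely many orbits in $X$
\cite{Brion1,Vinberg}.

Write $\C[X]=\bigoplus_{\l\in\Gamma}V_\l$. For $\mu\in W\Gamma$, let
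$f_\mu$ be a non-zero vector of weight $\mu$ in $V_{\mu^+}$. It is
unique up to a scalar, which we ignore. Since $\C[X]$ is a domain,
$f_\mu f_{\kappa}=f_{\mu+\kappa}$ when $\mu$ and $\kappa$ lie in the
same closed chamber.

A \emph{model} is a smooth irreducible $B$-variety $Y$ with a
projective equivariant morphism $p:Y\to X$, which need not be
surjective. Let $\cT^*$ be its cotangent bundle. The \emph{kernel} of
$Y$ is
$$
\Omega(Y)=\sum_{i,j}(-1)^i(-t)^j\,
\ch H^i\bigl(Y,\textstyle\bigwedge^j\cT^*\bigr).
$$
The cohomology groups are finitely generated over $\C[X]$, so the
homogeneous components of this series belong to $\Z[t][\Lambda]$. If
$Y$ is a vector space with a linear action, then $\Omega(Y)$ is the
product in (\ref{mainHL}).

Let $\mu$ be a weight such that $N\mu\in W\Gamma$ for some $N\geq1$.
The smooth variety
$$
Y_\mu=\{(y,z)\in Y\times\C^*:\ z^N=f_{N\mu}(p(y))\}
$$
carries an action of the $N$-th roots of unity. For any module over
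this cyclic group, a prime will denote the part on which the group
acts as it does on the function $z^{-1}$.

\begin{definition}
With $F$ denoting the Hodge filtration \cite{Deligne}, let
$$
c_\mu(Y)=\sum_{n,j}(-1)^n\,t^j\,\dim\Gr_F^jH^n(Y_\mu,\C)' .
$$
If no positive multiple of $\mu$ lies in $W\Gamma$, put
$Y_\mu=\emptyset$ and $c_\mu(Y)=0$.
\end{definition}

Replacing $N$ by a multiple replaces $Y_\mu$ by the induced covering,
and does not change $H^n(Y_\mu,\C)'$. When $\mu\in W\Gamma$ one may
take $N=1$, and $Y_\mu$ is just the open set $\{f_\mu\neq0\}$. If $\nu$
is antidominant, then $f_{N\nu}$ is an eigenvector of $B$. In that case
$B$ acts on $Y_\nu$, the function $z$ having weight $\nu$.

A model has a $B$-linearized ample line bundle, so that
$P_i\times^BY$ is again a model. The first formula below is the usual
geometric meaning of the Demazure--Lusztig operators, see \cite{AMSS}.

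\begin{lemma}\label{le:ind}
Let $\widehat Y=P_i\times^BY$. Then
$\Omega(\widehat Y)=\Pi_i\,\Omega(Y)$. If
$\langle\mu,\a_i^\vee\rangle<0$, then $Y_\mu$ is a smooth divisor in
$\widehat Y_\mu$ (possibly empty), with complement
$\C\times Y_{s_i\mu}$, and
$$
c_\mu(\widehat Y)=c_{s_i\mu}(Y)+t\,c_\mu(Y).
$$
\end{lemma}

\Proof The variety $Y$ is the fibre of $\widehat Y\to P_i/B$ over the
base point. Its conormal bundle is trivial, of weight $-\a_i$, and this
gives the factor $1-te^{-\a_i}$. Taking the Euler characteristic over
$P_i/B$ applies $\pi_i$.

The complement of $Y$ is $U\dot s_i\times Y$, where $U\simeq\C$ is the
root subgroup of $-\a_i$. The extremal vector $f_{N\mu}$ is fixed by
$U$, so $f_{N\mu}(u\dot s_ix)=f_{Ns_i\mu}(x)$. This describes
$\widehat Y_\mu$. The last formula follows from the Gysin sequence of
mixed Hodge structures
$$
\cdots\to H^{n-2}(Y_\mu)(-1)\to H^n(\widehat Y_\mu)\to
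H^n(\C\times Y_{s_i\mu})\to\cdots ,
$$
which commutes with the roots of unity. \qed

Call a model \emph{tame} if the irreducible components of a general
fibre of $Y\to p(Y)$ are unirational. For example, a resolution of
singularities of an orbit closure is tame.

\begin{lemma}\label{le:tame}
If $Y$ is tame, then so is $P_i\times^BY$. Moreover, for every $\mu$,
the components of $Y_\mu$ are unirational, and
$\Gr^0_FH^n(Y_\mu,\C)=0$ for $n>0$.
\end{lemma}

\Proof Recall that a connected linear algebraic group is a rational
variety. Let $Bx$ be the open orbit of $p(Y)$, and $\Phi=p^{-1}(x)$.
The variety $P_i\times^BY$ contains the dense open subset
$P_i\times^{B_x}\Phi$, which meets every component of a general fibre.
The fibres of this subset over $P_ix$ are images of
$(P_i)_x\times\Phi$. This proves the first assertion.

If $\nu$ is antidominant, then
$B\times\Phi\times\{z\in\C^*: z^N=f_{N\nu}(x)\}$ dominates $Y_\nu$,
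whose components are thus unirational. Lemma~\ref{le:ind} extends this
to all $\mu$, by induction on the number of positive roots $\a$ with
$\langle\mu,\a^\vee\rangle>0$. Finally, $\Gr_F^0H^n$ is the group
$H^n(\cO)$ of a smooth compactification, and it vanishes for $n>0$ on a
unirational variety. \qed

\section{Unstable points}

Let $\cX$ be a $G$-variety, projective over an affine one, and let
$\cA$ be an ample linearized line bundle on it. A point is
\emph{unstable} if all invariant sections of all positive powers of
$\cA$ vanish there. We need the stratification of Kempf, Hesselink,
Kirwan and Ness, in the following form (see \cite[\S1]{Teleman},
\cite[\S2.1]{HL}).

\begin{quote}
The unstable locus is a finite disjoint union of strata $S$, which can
be ordered so that the partial unions are closed. To each $S$ are
attached a one-parameter subgroup $\xi$ and an open subset $\Sigma$ of
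$\cX^\xi$, stable under the centralizer of $\xi$. The weights of $\xi$
on the fibres of $\cA$ over $\Sigma$ are negative, and
$S\simeq G\times^{P_\xi}A$. Here
$A=\{x:\lim_{s\to0}\xi(s)x\in\Sigma\}$, and $P_\xi$ is the parabolic
subgroup with Lie algebra $\g^{\ge0}$.
\end{quote}

Let $q:\cY\to\cX$ be a projective equivariant morphism, with $\cY$
smooth, and let $\cY^\circ$ be the set of points whose image is not
unstable. Let $D$ be a $G$-stable divisor with simple normal crossings
in $\cY$. The action gives a map $\cT^*(\log D)\to\g^*\otimes\cO$. We
denote by $\cC^j(D)$ its $j$-th Koszul complex, whose term of degree
$b$ is
$$
\textstyle\bigwedge^{j-b}\cT^*(\log D)\otimes S^b\g^* ,
$$
and we write $\cC^j$ when $D$ is empty. The next proposition adapts
\cite[\S\S2, 7]{Teleman} to a bundle which is not ample, and to
logarithmic forms.

\begin{proposition}\label{pro:unstable}
The restriction $H^*(\cY,\cE)^G\to H^*(\cY^\circ,\cE)^G$ in
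hypercohomology is bijective in the following two cases.
\begin{itemize}
\item[(a)] $\cE=\cC^j\otimes q^*\cA$.
\item[(b)] $\cE=\cC^j(D)$, where $D=\cY\setminus\cY^\circ$ is the zero
set of an invariant section of $q^*\cA$.
\end{itemize}
\end{proposition}

\Proof We first refine the inverse image of a stratum $S$. Since $q$ is
proper, each point of $q^{-1}(A)$ has a limit under $\xi$, which lies
in the open subset $\cY^\xi\cap q^{-1}(\Sigma)$ of the smooth variety
$\cY^\xi$. For a connected component $\Theta$ of this subset, let
$A_\Theta$ be the set of points with limit in $\Theta$. It is stable
under $P_\xi$. By the theorem of Bia{\l}ynicki-Birula \cite{BB},
applied to a smooth projective equivariant completion, $A_\Theta$ is a
bundle of affine spaces over $\Theta$, with tangent space
$\cT_y^{\ge0}$ at $y\in\Theta$. Moreover, these sets can be ordered so
that their partial unions are closed in $q^{-1}(A)$.

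Thus $\cY\setminus\cY^\circ$ can be removed in finitely many steps,
each one deleting a smooth closed subvariety
$S_\Theta=G\times^{P_\xi}A_\Theta$ from what remains. It is enough to
show that the cohomology of $\cE$ with support in $S_\Theta$ has no
invariants. At $y\in\Theta$, the tangent space of $S_\Theta$ is
$\g^{<0}\oplus\cT_y^{\geq0}$. In particular $\g^{<0}$ injects into
$\cT_y$, and the normal bundle $\cN$ has fibre $\cT_y^{<0}/\g^{<0}$.
Let $-\eta$ be the weight of $\det\cN_y$.

We claim that all weights of $\xi$ on the cohomology of the fibre
$\cE_y$ are smaller than $\eta$. The cohomology of $\cC^j(D)_y$ is made
of exterior powers of the kernel, and symmetric powers of the cokernel,
of the map $\cT^*(\log D)_y\to\g^*$. This map is surjective in positive
weights, since already $\cT_y^*\to\g^*$ is. So the weights in question
are at most
$$
\eta_D=\sigma\bigl(\cT^*(\log D)_y\bigr)-\sigma(\g^*),
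$$
where $\sigma$ is the sum of the positive weights. If $D$ is empty,
then $\eta_D=\eta$. This proves the claim in case (a), because $q^*\cA$
has negative weight at $y$.

In case (b), let $n_k$ be the weights of the normal lines at $y$ to the
components of $D$ through $y$. The weight of $q^*\cA$ is a combination
of the $n_k$ with positive coefficients, so some $n_k$ is negative. The
weights of $\cT^*(\log D)_y$ are those of $\cT^*_y$, with each $-n_k$
replaced by $0$. Hence $\eta_D<\eta$, and the claim holds again.

The local cohomology sheaf of $\cO$ along $S_\Theta$ has an exhaustive
increasing filtration with quotients $\det\cN\otimes S^m\cN$. Put
$\cE_m=(\cE\otimes\det\cN\otimes S^m\cN)|_{A_\Theta}$. We have to show
that $H^*(P_\xi,R\Gamma(A_\Theta,\cE_m))=0$. By the claim, the
restriction of $\cE_m$ to $\Theta$ is exact in weights $\ge0$. The
ideal of $\Theta$ in $A_\Theta$ has negative weights, so its powers
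give a filtration which is finite in each weight. Therefore
$M=H^*(A_\Theta,\cE_m)$ has only negative weights. If $\mathfrak u$ is
the nilradical of $\g^{\geq0}$, then $H^*(P_\xi,M)$ is a subquotient of
the part of weight $0$ of $\bigwedge\mathfrak u^*\otimes M$. This part
is zero. \qed

\section{Cauchy-type kernels}

We can now compute the coefficients indexed by antidominant weights.

\begin{proposition}\label{pro:anti}
Let $Y$ be a model and $\nu$ an antidominant weight. Then
$[\nu]\,\Omega(Y)=c_\nu(Y)$, and
\begin{equation}\label{cohB}
H^n\bigl(B,R\Gamma(Y,\cO)\otimes\C_{-\nu}\bigr)\simeq
\Gr_F^0H^n(Y_\nu,\C)' .
\end{equation}
\end{proposition}

\Proof The line bundle $G\times^B\C_{-\nu}$ on $G/B$ comes from an
ample bundle on some $G/P$. We denote this bundle and its inverse
images by $\cL$. Take $\cX=G/P\times X$, $\cA=\cL$, $\cY=G\times^BY$
and $q(g,y)=(gP,gp(y))$. The invariant sections of $\cL^N$ on $\cX$ are
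the eigenvectors of $B$ of weight $N\nu$ in $\C[X]$. These are the
multiples of $f=f_{N\nu}$, when it exists. Hence
$\cY^\circ=G\times^B\{f\ne0\}$, and $\cY^\circ$ is empty exactly when
$Y_\nu$ is.

The conormal bundle of $Y$ in $\cY$ is trivial, with the negative roots
as weights. Write $\chi^G$ for the Euler characteristic of the
invariant part of the cohomology. It is finite, since the central
one-parameter subgroup selects one degree. By (\ref{eulerB}),
\begin{eqnarray}
\sum_j(-t)^j\chi^G(\cY,\cC^j\otimes\cL)
&=&CT\left(\Omega(Y)\,e^{-\nu}\,
\frac{\prod_{\a>0}(1-e^\a)(1-te^{-\a})}
{(1-t)^r\prod_{\a>0}(1-te^\a)(1-te^{-\a})}\right)\nonumber\\
&=&(1-t)^{-r}\,\bigl(\Omega(Y),e^{-\nu}\bigr). \label{euler}
\end{eqnarray}
By Lemma~\ref{le:CT}, this is $(1-t)^{-r}[\nu]\,\Omega(Y)$. Also, the
left-hand side of (\ref{cohB}) is $H^n(\cY,\cC^0\otimes\cL)^G$. If
$Y_\nu$ is empty, Proposition~\ref{pro:unstable}(a) shows that all
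these quantities vanish, as required.

Suppose that $Y_\nu$ is not empty. Embed $X$ in a $G$-module $V$, and
let $\overline X$ be its closure in $\mathbb P(V\oplus\C)$, so that $X$
is defined by $x_0\ne0$. For $M$ large, $\phi=fx_0^M$ extends to an
invariant section of the ample bundle $\cL^N\boxtimes\cO(M)$ on
$G/P\times\overline X$, vanishing at infinity. Any invariant section of
a power of this bundle is proportional to a power of $\phi$, as one
sees by restricting it to $G/P\times X$. So the unstable locus is
$\{\phi=0\}$.

By equivariant resolution of singularities, $Y_\nu$ has a smooth
projective completion $\overline Y$, equivariant for $B$ and for the
roots of unity, which maps to $\overline X$ and whose boundary $D$ has
simple normal crossings. Since $Y_\nu$ is proper over
$\{x\in X:f(x)\ne0\}$, it is the whole inverse image of this set.
Therefore Proposition~\ref{pro:unstable}(b) applies to
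$\overline\cY=G\times^B\overline Y$ and to the divisor induced by $D$,
which we still call $D$.

The covering $G\times^BY_\nu\to\cY^\circ$ is \'etale. The primed part
of the direct image of $\cC^j$ is $z^{-1}\cC^j$, and this is
$\cC^j\otimes\cL$ because $z^{-1}$ has weight $-\nu$. The two cases of
Proposition~\ref{pro:unstable} now give
\begin{equation}\label{chain}
H^*(\cY,\cC^j\otimes\cL)^G\simeq
H^*(\cY^\circ,\cC^j\otimes\cL)^G\simeq
\bigl(H^*(\overline\cY,\cC^j(D))^G\bigr)' .
\end{equation}
According to Deligne \cite{Deligne},
$$
H^i\bigl(\overline Y,\textstyle\bigwedge^j\cT^*(\log D)\bigr)
=\Gr_F^jH^{i+j}(Y_\nu,\C).
$$
The connected group $B$ acts trivially on these spaces. Repeating the
computation (\ref{euler}) for the last term of (\ref{chain}), we find
$(1-t)^{-r}(c_\nu(Y),1)$, which is $(1-t)^{-r}c_\nu(Y)$. This proves
the first assertion. The second one is the case $j=0$ of (\ref{chain}),
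since $H^n(B,\C)=0$ for $n>0$. \qed

\begin{theorem}\label{th:HL}
For every model $Y$ over a spherical cone,
$$
\Omega(Y)=\sum_{\mu\in\Lambda}c_\mu(Y)\,E_\mu .
$$
\end{theorem}

\Proof We prove that $[\mu]\,\Omega(Y)=c_\mu(Y)$ for all models at
once. This holds when $\mu$ is antidominant. Suppose that it holds for
$\mu$, and that $\langle\mu,\a_i^\vee\rangle<0$. With
$\widehat Y=P_i\times^BY$, Lemmas~\ref{le:rec} and~\ref{le:ind} give
$$
[s_i\mu]\,\Omega(Y)=[\mu]\,\Omega(\widehat Y)-t\,[\mu]\,\Omega(Y)
=c_\mu(\widehat Y)-t\,c_\mu(Y)=c_{s_i\mu}(Y).
$$
Every weight is reached from an antidominant one by such steps. \qed

Taking for $Y$ a $B$-stable linear space contained in $X$, we obtain
(\ref{mainHL}). The coefficients can often be found by counting.
Suppose that $\mu\in W\Gamma$, that $\{f_\mu\ne0\}\subset Y$ is defined
over $\Z$, and that its number of points over $\mathbb F_q$ is a
polynomial $Q(q)$. Katz's theorem \cite{Katz} and Poincar\'e duality
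then give
\begin{equation}\label{proba}
c_\mu(Y)=t^{\dim Y}Q(1/t).
\end{equation}
For a linear space, this is the probability that $f_\mu\neq0$.

For example, let $Y=X$ be the space of all matrices. Then $f_{\l,\l}$
is a product of leading minors, and the probability is
$\prod_{k\ge1}(1-t)\cdots(1-t^{m_k})$, where $m_k$ is the multiplicity
of $k$ in $\l$. We get the Cauchy formula for Hall--Littlewood
polynomials \cite[III.4]{Macdonald}.

\section{Filtrations}

Let $\mu=w\l$, with $\l$ dominant and $w$ of minimal length. Let
$\sP(\mu)$ be the module of sections of $G\times^B\C_\l$ on the
Schubert variety $\overline{BwB}/B$, and $\sQ(\mu)$ the submodule of
sections which vanish on its boundary. Their characters are $K_\mu$ and
$\hK_\mu$. A filtration with quotients of the form $\sQ(\mu)$ is called
a \emph{relative Schubert filtration}. Write $D_i$ for the derived
functor of induction from $B$ to $P_i$, followed by restriction to $B$.

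We use three known facts. The first is Demazure's vanishing theorem
\cite{BK}, and the other two are due to van der Kallen
\cite{vdK1,vdK2}.
\begin{itemize}
\item[(i)] If $w=s_{i_1}\cdots s_{i_k}$ is reduced, then
$D_{i_1}\cdots D_{i_k}\C_\l=\sP(w\l)$.
\item[(ii)] The regular module $\C[B]$ has an exhaustive increasing
filtration whose quotients are direct sums of modules $\sP(\gamma)$.
\item[(iii)] A finite-dimensional $B$-module $M$ has a relative
Schubert filtration if $H^n(B,M\otimes\sP(\gamma))=0$ for all $n>0$ and
all $\gamma$.
\end{itemize}

\begin{theorem}\label{th:atoms}
Let $Z$ be the closure of a $B$-orbit in a spherical cone, and
$\widetilde Z$ its normalization. Let $M(Z)$ be the set of weights
$\mu$ for which there is $N\ge1$ such that $N\mu\in W\Gamma$ and
$f_{N\mu}$ restricts to the $N$-th power of a non-zero rational
function on $Z$. Then
$$
\ch\C[\widetilde Z]=\sum_{\mu\in M(Z)}\hK_\mu .
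$$
Each homogeneous component of $\C[\widetilde Z]$ has a relative
Schubert filtration, in which no quotient is repeated.
\end{theorem}

\Proof Let $Y\to Z$ be a projective equivariant resolution. It is a
tame model. Put $C=R\Gamma(Y,\cO)$, so that $H^0(C)=\C[\widetilde Z]$.

For two complexes $M$, $M'$ of $B$-modules, Frobenius reciprocity and
the tensor identity give
$$
H^*(B,M\otimes D_iM')=H^*(P_i,D_iM\otimes D_iM')
=H^*(B,D_iM\otimes M').
$$
With the notation of (i), it follows that
$$
H^n\bigl(B,C\otimes\sP(w\l)\bigr)
=H^n\bigl(B,(D_{i_k}\cdots D_{i_1}C)\otimes\C_\l\bigr).
$$
Now $D_{i_k}\cdots D_{i_1}C$ is the complex $R\Gamma(\cO)$ of the model
$P_{i_k}\times^B\cdots\times^BP_{i_1}\times^BY$, which is tame. By
(\ref{cohB}) with $\nu=-\l$, and Lemma~\ref{le:tame}, the group above
vanishes for $n>0$. From (ii) we deduce that
$H^n(C)=H^n(B,C\otimes\C[B])=0$ for $n>0$. Thus $C=\C[\widetilde Z]$,
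and (iii) provides the filtrations.

It follows that $\ch\C[\widetilde Z]$ is the value of $\Omega(Y)$ at
$t=0$. By Theorem~\ref{th:HL} and Lemma~\ref{le:tame}, the coefficient
of $\hK_\mu$ in it is $\dim H^0(Y_\mu,\C)'$. This is zero if $Y_\mu$ is
empty. Otherwise, it is the dimension of the space of regular functions
$g$ on the irreducible variety $\{f_{N\mu}\ne0\}\subset Y$ such that
$g/z$ is locally constant, that is, such that $g^N$ is proportional to
$f_{N\mu}$. This dimension is $1$ if $\mu\in M(Z)$, and $0$ if not.
\qed

Note that the hypothesis on $X$ is needed. For $Z=X$ normal, the
coefficient of $\hK_\mu$ is the multiplicity of $V_{\mu^+}$ in $\C[X]$.

Say that $\Gamma$ is \emph{saturated} if it contains every weight of
which it contains a positive multiple. In that case no root has to be
extracted, and
\begin{equation}\label{sat}
M(Z)=\{\mu\in W\Gamma:\ f_\mu|_Z\neq0\}.
\end{equation}
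Since the $f_\mu$ multiply within each chamber, it is enough to test
the finitely many conjugates of the generators of $\Gamma$.

\section{The classical groups}

For $v\in\Z^n$ and $k\ge1$, put
$$
I_k(v)=\{i:v_i\ge k\}\cup\{\bar\imath:v_i\le-k\}.
$$
We order the letters by $1<\cdots<n<0<\bar n<\cdots<\bar1$. For two
sets of letters, $J\le I$ means that they have the same cardinality,
and that the inequality holds term by term after sorting. In types
$A$, $B$, $C$, one has $u\preceq v$ if and only if $I_k(u)\le I_k(v)$
for all $k$ \cite{BjB}. The decompositions of $\C[X]$ used below, and
their highest weight vectors, are classical, see \cite{Howe}.

Let us first return to the known kernels. Take for $X$ the space of
matrices $(z_{ij})$, the entry $z_{ij}$ having weight $x_iy_j$. The
monoid $\Gamma$ is saturated, and $f_{u,v}$ is the product over $k$ of
the minors on rows $I_k(u)$ and columns $I_k(v)$. Let $Z$ consist of
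the matrices supported on a Ferrers diagram $\cD$. By (\ref{sat}),
$$
\prod_{(i,j)\in\cD}\frac1{1-x_iy_j}=\sum\hK_u(\x)\,\hK_v(\y),
$$
summed over the pairs such that, for each $k$, some cells of $\cD$
define a bijection from $I_k(u)$ onto $I_k(v)$. Other forms of this
expansion are given in \cite{FKM,KM,Pena}. For the staircase the
condition is $v\preceq u\omega$, and we get (\ref{FLA}).

For (\ref{FLC}), take $G=GL_n\times Sp_{2n}$. Let $X$ be the variety of
$n\times2n$ matrices $(a\,|\,b)$ such that $ab^T=ba^T$. The entries
$a_{ij}$ and $b_{ij}$ have weights $x_iy_j$ and $x_i/y_j$, and stand in
columns $j$ and $\bar\jmath$. The $f_{u,v}$ are the same products of
minors. Let $Z$ be defined by $b_{ij}=0$ for $i>j$.

Sorting triangular matrices by the Schubert cell of their kernel, one
sees that those of corank $c$ have codimension at least
$\binom{c+1}2$. For such a $b$, the $\binom n2$ linear equations on $a$
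have corank $\binom c2$. So $Z$ is an irreducible complete intersection
which is smooth in codimension~$1$. It is therefore normal, and its
character is the left-hand side of (\ref{FLC}). Row $i$ is supported on
the columns $\le\bar\imath$, so the minor on rows $I$ and columns
$J=I_k(v)$ vanishes on $Z$ unless $J\le\bar I$. Conversely, as the
matrix runs through the orbit of $(0\,|\,1)$ under the Borel subgroup
of $Sp_{2n}$, the span of the rows $I$ runs through the isotropic
Schubert cell of index $\bar I$. The closure of this cell contains the
coordinate subspace $J$ if $J\le\bar I$. Thus $M(Z)$ is the set of
pairs with $v\preceq-u$, which is (\ref{FLC}).

The same reasoning applies to Littlewood's identities.

\begin{corollary}\label{co:Littlewood}
Let $\cD$ be a lower set, for the componentwise order, of
$\{(i,j):1\le i<j\le n\}$. Then
$$
\prod_{(i,j)\in\cD}\frac1{1-x_ix_j}=\sum\hK_v(\x),
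$$
summed over the $v\in\N^n$ such that each $I_k(v)$ can be partitioned
into pairs belonging to $\cD$.

If $\cD$ is instead a lower set of $\{(i,j):1\le i\le j\le n\}$, let
$z$ be the generic symmetric matrix supported on $\cD$ and its
transpose. Then the same formula holds, summed over the $v\in\N^n$ for
which the product of the principal minors $\det z_{I_k(v)}$, $k\ge1$,
is a non-zero square in $\C[z]$.
\end{corollary}

\Proof For skew-symmetric matrices, $\Gamma$ is the saturated monoid of
partitions with even columns, and $f_v$ is the product of the Pfaffians
on the sets $I_k(v)$. For symmetric matrices, $\Gamma$ consists of the
partitions with even rows, and $f_{2v}=\prod_k\det z_{I_k(v)}$. Apply
Theorem~\ref{th:atoms}. \qed

For example, in the skew-symmetric case the staircase gives
$$
\prod_{i<j,\ i+j\le n+1}\frac1{1-x_ix_j}
=\sum_{v\preceq v\omega,\ (v^+)'\ \mathrm{even}}\hK_v(\x).
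$$
For $n=4$, the Pfaffian restricts to $z_{14}z_{23}$. Let $e_{ij}$ be
the exponent of $x_ix_j$. By (\ref{proba}), the coefficient of $E_v$ in
the $t$-deformation, for $v=ae_{ij}+(b,b,b,b)$ with $a,b>0$, is
$(1-t)^2$ if $ij=14$ or $23$, and $(1-t)^3$ if $ij=12$ or $13$.

In the symmetric case, take $\cD=\{(1,1),(1,2)\}$. The determinant
becomes $-z_{12}^2$. Its square root accounts for the atom $x_1x_2$,
although $V_{(1,1)}$ is not a component of $\C[X]$.

\section{Restrictions, products and other types}

\begin{corollary}\label{co:branch}
Let $G\subset G'$ be connected reductive groups, with $T\subset T'$ and
$B\subset B'$. Let $\l$ be a dominant weight of $G'$ such that, for all
$m\ge0$, the restriction of $V'_{m\l}$ to $G$ has no multiplicity.
Then, for every conjugate $\gamma$ of $\l$, the Demazure character
$K'_\gamma$ restricts to a sum of distinct atoms of $G$, and the
$B$-module $\sP'(\gamma)$ has a relative Schubert filtration.
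\end{corollary}

\Proof The spectrum of $\bigoplus_mV'_{m\l}$ is a spherical cone for
$G\times\C^*$. The spectrum of $\bigoplus_m\sP'(m\gamma)$ is a normal
irreducible closed subvariety of it \cite{BK}, stable under
$B\times\C^*$. Apply Theorem~\ref{th:atoms} in degree~$1$. \qed

For $SO_{2n}\subset SO_{2n+1}$ the rule can be written out. It connects
the key polynomials of types $B$ and $D$.

\begin{corollary}\label{co:BD}
For $v\in\Z^n$, one has $K_v^B=\sum_u\hK^D_u$, summed over the
$u\in\Z^n$ such that, for each $k\ge1$,
$$
I_k(u)\le I_k(v)\qquad\text{or}\qquad I_k(u)\cup\{0\}\le I_k(v).
$$
\end{corollary}

\Proof The monoid $\Gamma$ is defined by the Gelfand--Tsetlin
inequalities, so it is saturated. In degree $1$ they say that
$|I_k(v)|-|I_k(u)|\in\{0,1\}$ for all $k$. The function $f_u$ is then
the product over $k$ of the Pl\"ucker coordinates $p_J$, where $J$ is
whichever of $I_k(u)$ and $I_k(u)\cup\{0\}$ has the size of $I=I_k(v)$.
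Indeed, for $u$ dominant each factor is a highest weight vector for
$SO_{2n}$.

We must show that $p_J$ is non-zero on the orthogonal Schubert variety
of index $I$ exactly when $J\le I$. The condition is necessary, as in
type $A$. If $0\notin J$, it is sufficient, because the variety then
contains the coordinate subspace $J$.

Let $0\in J$ and $J\le I$. Let $a$ be the largest index such that
$a,\bar a\notin J$. For $b\ge a$, the set $J$ has $n-b+1$ letters
strictly between $b$ and $\bar b$, whereas $I$ has at most $n-b$. Hence
$I$ has more letters $\ge\bar b$ than $J$ has. It follows that the set
obtained from $J$ by changing $0$ into $\bar a$ is still $\le I$. The
Schubert variety thus contains the curve obtained from the subspace $J$
by replacing $e_0$ with a variable isotropic vector in the span of
$e_a,e_0,e_{\bar a}$. On this curve $p_J$ is not zero. \qed

For example,
$$
K^B_{-1,1}=\hK^D_{1,1}+\hK^D_{1,-1}+\hK^D_{-1,1}
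+\hK^D_{1,0}+\hK^D_{0,1},
$$
where $\hK^D_{-1,1}=1+x_2/x_1$ and the other four atoms are monomials.

The diagonal embedding $G\subset G\times G$ gives a statement about
products.

\begin{corollary}\label{co:product}
Let $\l,\kappa$ be dominant weights such that
$V_{m\l}\otimes V_{m\kappa}$ has no multiplicity for all $m\geq0$. For
all $\gamma\in W\l$ and $\delta\in W\kappa$, the product
$K_\gamma K_\delta$ is a sum of distinct atoms, and
$\sP(\gamma)\otimes\sP(\delta)$ has a relative Schubert filtration.
\end{corollary}

Such pairs can be read from the classifications of Littelmann
\cite{Littelmann} and Stembridge \cite{Stembridge}. They include any
two multiples of cominuscule fundamental weights, for instance two
rectangles in type $A$. Reiner and Shimozono had conjectured that all
products of Demazure characters of type $A$ are positive in atoms, and
Hodges \cite{Hodges} has given counterexamples.

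Let us end with product kernels outside the classical series. Let $G$
be simple, and let $\mathfrak a$ be an abelian ideal of the Lie algebra
of $B$. The opposites of its roots form an upper set $\cD$ of positive
roots, no two of which add up to a root, and every such set occurs.

\begin{corollary}\label{co:abelian}
For every such set $\cD$, the coefficient of each power of $s$ in
$\prod_{\beta\in\cD}(1-se^\beta)^{-1}$ is a sum of distinct atoms.
\end{corollary}

\Proof Panyushev and R\"ohrle \cite{PR} have shown that $B$ has a dense
orbit in the closed cone $G\mathfrak a$. So this is a spherical cone
for $G\times\C^*$. Take $Z=\mathfrak a$ in Theorem~\ref{th:atoms}. \qed

For an explicit exceptional example, let $G$ be generated by $E_6$ and
the scalars in their action on $X=\C^{27}$. Let $\beta_i$ be the weight
of the coordinate $z_i$. The invariant cubic
$\Psi=\sum\pm z_iz_jz_k$ is a sum over $45$ triangles. Call $\delta$
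its weight. The monoid $\Gamma$ is saturated, and
$$
f_\mu=z_i^a\,(\partial\Psi/\partial z_k)^b\,\Psi^c\qquad\text{for}\quad
\mu=a\beta_i+b(\delta-\beta_k)+c\delta,
$$
where $a,b,c\in\N$ and $i,k$ are two vertices of a triangle. Hence, for
every upper set $\cD$ of the $27$ weights,
$$
\prod_{i\in\cD}\frac1{1-e^{\beta_i}}=\sum\hK_\mu ,
$$
summed over the distinct weights $\mu$ of this form which satisfy three
conditions. If $a>0$, then $i\in\cD$. If $b>0$, then some triangle
through $k$ has its two other vertices in $\cD$. If $c>0$, then $\cD$
contains a triangle.

\end{document}
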